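\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjs}{Conjectures}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{How Many Cuts Determine a Polytope?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A half-space probe returns the volume of the part of an unknown polytope that lies in a chosen half-space. Skiena proved in 1991 that linearly many probes determine a convex polygon, and the question for convex polyhedra has remained open. We show that $\Theta(n)$ probes are necessary and sufficient for a $3$-dimensional polytope with $n$ vertices and a known interior point. In dimension $d$, once one corner is known, the answer is $\Theta(dn)$ with absolute constants, however many facets there are. The proof uses the decomposition of the space of hyperplanes into chambers on which the volume is a rational function. A generic probe either reveals the whole rational function of its chamber, or uses up one of the $dn$ degrees of freedom of the polytope.
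\end{abstract}

\section{Introduction}

Suppose that a convex polyhedron is hidden from us, and that we may choose a plane and weigh the part below it. How many weighings do we need in order to recover the polyhedron exactly? In this article we find the order of magnitude of this number. Our method also applies to polytopes of arbitrary dimension.

Questions of this kind belong to \emph{geometric probing} \cite{Ski89,DS17}, a discrete relative of geometric tomography \cite{Gar06}. Cole and Yap showed that $3n$ finger probes determine a convex $n$-gon \cite{CY87}. For a $d$-polytope with $f_0$ vertices and $f_{d-1}$ facets, Dobkin, Edelsbrunner and Yap showed that the number of finger or hyperplane probes is of order $f_0+f_{d-1}$ in fixed dimension \cite{DEY90}. These probes touch the boundary. Probes that return an integral are harder to interpret. In the plane, linearly many X-ray probes suffice \cite{ES88}, and Skiena proved that $7n+7$ half-plane probes suffice and $2n$ are necessary \cite{Ski91}. The extension of his result to polyhedra is listed as an open problem in the \emph{Handbook of Discrete and Computational Geometry} \cite{DS17}. A line crosses only two edges of a polygon, but a plane may cross arbitrarily many facets of a polyhedron. To our knowledge, no bound in terms of $n$ was known in any dimension $d\ge3$.

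\medskip
\noindent\textbf{Our contributions.}
A \emph{probe} is a closed half-space $H\subset\R^d$, and its \emph{answer} is the exact value of $\vol(P\cap H)$. A \emph{strategy} chooses each probe from the previous answers, without knowing the number of vertices. It has \emph{determined} $P$ once no other convex body agrees with the initial information and all answers. Our first result solves the problem for convex polyhedra, with the same initial information as in \cite{Ski91}.

\begin{theorem}\label{thm:three}
There is a strategy that determines every $3$-polytope with $n$ vertices and with the origin in its interior using at most $320n$ probes. For every $n\ge4$, every strategy needs at least $3n$ probes for some such polytope.
\end{theorem}

Our second result holds in all dimensions, and is tight both in $n$ and in $d$. We call a $d$-polytope \emph{anchored} if $0\in P\subset\R^d_{\ge0}$. Up to an affine map, this means that we know one vertex and a simplicial cone with this apex that contains $P$.

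\begin{theorem}\label{thm:all}
For every $d\ge3$ there is a strategy that determines every anchored $d$-polytope with $n$ vertices using at most $56dn$ probes. For every $n\ge d+1$, every strategy needs at least $d(n-1)$ probes for some such polytope.
\end{theorem}

The bound does not involve the number of facets, which can be of order $n^{\lfloor d/2\rfloor}$. For $d\ge4$, weighing is therefore much more efficient than touching; see Table~\ref{tab}. In these dimensions we do not know whether the anchor can be replaced by an interior point. We have not optimized the constants. Our strategies can be computed with exact real arithmetic and roots of polynomials, but we make no claim about running time.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\textbf{Probe} & \textbf{Dimension} & \textbf{Known at start} & \textbf{Number of probes} & \textbf{Proof in}\\\hline
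finger & fixed $d$ & interior point & $\Theta(f_0+f_{d-1})$ & \cite{DEY90}\\
half-plane & $2$ & interior point & $\Theta(f_0)$ & \cite{Ski91}\\\hline
half-space & $3$ & interior point & $\Theta(f_0)$ & Theorem~\ref{thm:three}\\
half-space & any $d\ge3$ & anchor & $\Theta(d\,f_0)$ & Theorem~\ref{thm:all}
\end{tabular}
\caption{Worst-case numbers of probes needed to determine a convex polytope.}\label{tab}
\end{table}

The starting point is the work of Brandenburg, De Loera and Meroni \cite{BDM}. They decompose the space of hyperplanes into finitely many \emph{slicing chambers}, on each of which the volume of a slice or of a half-space section is a rational function. They then apply real algebraic geometry to these functions to find optimal slices of a known polytope. We use the same structure in the opposite direction. A rational function over a field $K$ is determined by its value at one point that is generic over $K$. So if $K$ is generated by the numbers seen so far, a generic probe either reveals the function of its chamber, or lowers the transcendence degree of $P$ over $K$. The second event occurs at most $dn$ times.

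Several of our tools are classical. The explicit chamber formula is due to Lawrence \cite{Law91}. Transcendence degree is a standard measure in algebraic complexity \cite{BCS97}, and infinitesimals are routine in real algebraic geometry \cite{BPR06}. We follow edges as pivoting algorithms for vertex enumeration do. The closest reconstruction result we know is by Gravin, Lasserre, Pasechnik and Robins \cite{GLPR12}, who use vertex formulas to recover a polytope from $O(dn)$ moments in generic directions. A moment depends on every vertex, whereas a half-space probe sees only the vertices on one side, and these may lie in clusters at unknown scales.

\medskip
\noindent\textbf{Overview:}
In Section~\ref{sec:chambers} we recall the chamber formulas and show how to certify a vertex. Section~\ref{sec:reading} explains how to read a formula from one probe. The upper bounds are proved in Section~\ref{sec:determine}, and the lower bounds in Section~\ref{sec:lower}. Throughout, $d\ge3$.

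\section{Slicing chambers and their formulas}\label{sec:chambers}

Let $P\subset\R^d$ be a $d$-polytope. We write $H(u,t)=\{x\mid\ip ux\le t\}$, call $P\cap H(u,t)$ a \emph{cap}, and denote its volume by $V(u,t)$. The set $S(u,t)$ of vertices in $H(u,t)$ is constant on each open slicing chamber. The tangent cone at a vertex $v$ is $C_v=\cone(P-v)$. The capital letters $U=(U_1,\dots,U_d)$ and $T$ denote variables.

\subsection{Volumes of caps}

The next two lemmas hold in every dimension.

\begin{lemma}[{\cite{Law91}, \cite[Chapter 8]{Bar08}}]\label{lem:formula}
Let $C\subset\R^d$ be a polyhedral cone. If $C$ is $d$-dimensional, dissect it into simplicial cones $\cone(r_1,\dots,r_d)$ and put
\[
c(C)=\sum\frac{|\det(r_1,\dots,r_d)|}{\ip U{r_1}\cdots\ip U{r_d}} .
\]
Otherwise put $c(C)=0$. This rational function does not depend on the dissection, and it vanishes if $C$ contains a line. If $u$ is orthogonal to no edge of $P$ and $S=S(u,t)$, then $V(u,t)=\varphi_S(u,t)$, where
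\[
\varphi_S(U,T)=\frac1{d!}\sum_{v\in S}c(C_v)\,\bigl(T-\ip Uv\bigr)^d .
\]
\end{lemma}

Lawrence states the volume formula for simple polytopes. The general case follows by triangulating $P$ without new vertices.

\begin{lemma}\label{lem:residue}
Let $C$ be a pointed $d$-dimensional cone, $f$ a unit vector, and $\pi$ the orthogonal projection onto $f^\perp$. The restriction of $\ip Uf\,c(C)$ to $f^\perp$ is $\pm c(\pi C)$ if $\pm f$ spans an edge of $C$, and is $0$ otherwise. Consequently, $C$ is determined by $c(C)$ and any one vector $u$ that is positive on $C\setminus\{0\}$.
\end{lemma}
\begin{proof}
Triangulate $C$ without new rays. Only the cones with the ray $\pm f$ contribute to the restriction, and their projections triangulate $\pi C$. This cone is pointed, so $c(\pi C)\neq0$. Hence the poles of $c(C)$ give the lines spanned by the edges of $C$, and $u$ orients them.
\end{proof}

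\begin{example}\label{ex:cube}
The cube $[0,1]^3$ will be our running example. For caps containing only the origin, only the edge $[0,e_1]$, and only the bottom facet, the formulas are
\[
\frac{T^3}{6U_1U_2U_3},\qquad \frac{T^3-(T-U_1)^3}{6U_1U_2U_3},\qquad \frac{T-(U_1+U_2)/2}{U_3}.
\]
The first two display the vertices in the cap and their edges. The third is shared by all vertical prisms whose base has the same area and centroid. Thus a formula need not reveal the facets that the plane crosses.
\end{example}

\subsection{Conical caps}

We use the Brunn--Minkowski inequality with its equality case \cite[Theorem 7.1.1]{Sch14}. If $B_1,B_2,B_3$ are the caps of a convex body at levels $t_1<t_2<t_3$ in a fixed direction, then $B_2$ contains the corresponding convex combination of $B_1$ and $B_3$. So if $\vol(B_j)^{1/d}$ is a positive affine function of $t_j$, the three caps are homothetic.

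\begin{lemma}\label{lem:cone}
Let $u$ be orthogonal to no edge, let no vertex lie on the boundary of $H=H(u,t)$, and let $S=S(u,t)\ne\emptyset$. If $\varphi_S=c(U)(T-\ip Ux)^d/d!$ for some $x$, then $S=\{x\}$, $c=c(C_x)$, and $P\cap H=(x+C_x)\cap H$.
\end{lemma}
\begin{proof}
The function $V(u,\cdot)^{1/d}$ is affine and nonconstant near $t$. Hence two nearby caps are homothetic with ratio different from $1$. In both caps, $S$ is the set of vertices outside the top facet. So the homothety maps $S$ onto itself, and $S$ is a single vertex. The rest follows from Lemma~\ref{lem:formula}.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $B$ be a convex body and $x\in\R^d$. Let $u_1,\dots,u_d$ be linearly independent with sum $u$, and let $0<\tau_1<\tau_2<\tau_3$. Suppose that for some $\kappa>0$ and all $i,j$,
\[
\vol\{y\in B\mid\ip{u_i}{y-x}\le0\}=0,\qquad \vol\{y\in B\mid\ip u{y-x}\le\tau_j\}=\kappa\tau_j^d .
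\]
Then $x\in B\subset x+\Gamma$, where $\Gamma=\{y\mid\ip{u_i}y\ge0\text{ for all }i\}$.
\end{lemma}
\begin{proof}
The first condition gives $B\subset x+\Gamma$. Let $\mu$ be the minimum of $\ip u{y-x}$ on $B$. The three caps are homothetic, with ratios $\tau_1:\tau_2:\tau_3$. The first two are proper subsets of $B$, so their widths in direction $u$ are $\tau_1-\mu$ and $\tau_2-\mu$. Hence $\mu=0$. The only point of $x+\Gamma$ at this level is $x$.
\end{proof}

We call these $d+3$ probes a \emph{certificate}, and we call $x$ a \emph{certified vertex} with cone $\Gamma$. Conversely, a vertex $x$ of $P$ passes the certificate whenever all $u_i$ are positive on $C_x\setminus\{0\}$ and the largest of the three caps contains no other vertex.

\section{Reading a formula from one probe}\label{sec:reading}

We would like to place probes generically, and closer to a known face than any feature of $P$ that we can describe so far. Both are possible in a larger field. In this section we explain why working there is legitimate, and what such probes reveal.

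\subsection{Probing over a real closed field}

Let $\bR$ be a nonprincipal ultrapower of $\R$. It is real closed, and has two properties for every countable subfield $K$. Some positive element is smaller than all positive elements of $K$, and every open box contains a point whose coordinates are algebraically independent over $K$.

Polytopes over a real closed field have finitely many vertices, and their volume is defined by triangulation. For a bounded number of vertices, $V$ is a semialgebraic function of the vertices and of $(u,t)$. By Tarski's transfer principle \cite[Chapter 2]{BPR06}, the results of Section~\ref{sec:chambers} and the Brunn--Minkowski inequality hold for polytopes over every real closed field.

Let $\mathcal P_m$ be the family of polytopes with at most $m$ vertices that satisfy the initial information of Theorem~\ref{thm:three}, or that of Theorem~\ref{thm:all}.

\begin{lemma}\label{lem:transfer}
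Suppose that over $\bR$ some strategy leaves at most one member of $\mathcal P_m$ consistent with the answers after $q$ probes. Then the same holds over $\R$, with a semialgebraic strategy that can be computed from $d$, $m$ and $q$.
\end{lemma}
\begin{proof}
The hypothesis is the first-order sentence
\[
\exists H_1\,\forall y_1\cdots\exists H_q\,\forall y_q\ \ \forall P,P'\in\mathcal P_m:\quad
\bigwedge_{j}\bigl(\vol(P\cap H_j)=y_j=\vol(P'\cap H_j)\bigr)\ \Longrightarrow\ P=P' .
\]
Hence it holds over $\R$. Quantifier elimination describes the winning choices of each $H_j$ as a semialgebraic set, and cylindrical decomposition selects a point of it \cite[Chapters 5 and 11]{BPR06}.
\end{proof}

Until Section~\ref{sec:real} we work over $\bR$. The strategies described there only serve to prove the sentence above, so they need not be effective.

\subsection{Calm rounds}

Let $K\subset\bR$ be the field of all elements algebraic over the numbers that we have chosen or received so far. It is countable and real closed, and it grows as we probe. Let $K(P)$ be generated over $K$ by the coordinates of the $n$ vertices, and put
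\[
\delta=\trdeg\bigl(K(P)/K\bigr)\le dn .
\]
We do not know this number, but it never increases.

A \emph{round} is a sequence of consecutive probes. Within a round, $K$ denotes the field at its start. The round is \emph{calm} if $\delta$ is the same at its end. A probe $H(u,t)$ is \emph{generic} if $u_1,\dots,u_d,t$ are algebraically independent over $K$. There is then at most one $\psi\in K(U,T)$ such that $\psi(u,t)$ equals the answer. If it exists, we say that we \emph{read} $\psi$.

\begin{lemma}\label{lem:read}
Let $H(u,t)$ be a generic probe in a calm round. Then $u_1,\dots,u_d,t$ are algebraically independent over $K(P)$, the formula $\varphi_{S(u,t)}$ lies in $K(U,T)$, and it is the function that we read.
\end{lemma}
\begin{proof}
Put $L=K(P)$ and $z=(u,t)$. Let $y$ be the answer and $K'$ the field at the end of the round. Since $K\subset K(z)\subset K(z,y)\subset K'$, the polytope has transcendence degree $\delta$ over all four fields. From the first two we get $\trdeg(L(z)/K)=\delta+d+1$, so $z$ is independent over $L$. In particular Lemma~\ref{lem:formula} applies, and $y=\varphi_S(z)\in L(z)$. Comparing the second and third fields now shows that $y$ is algebraic over $K(z)$.

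The real closed field $K$ is algebraically closed in $L\subset\bR$. Hence $K(z)$ is algebraically closed in the purely transcendental extension $L(z)$. So $y=\psi(z)$ with $\psi\in K(U,T)$. As $z$ is independent over $L$, we get $\psi=\varphi_S$.
\end{proof}

In a round that is not calm we may read nothing, or a wrong function. This is why every vertex we find will be certified.

\begin{example}
Replace the cube of Example~\ref{ex:cube} by the box $[0,a]\times[0,1]^2$. The cap around the first edge has the formula $(T^3-(T-aU_1)^3)/(6U_1U_2U_3)$. If $a\in K$, one generic probe in this chamber reveals the vertex $(a,0,0)$. If $a\notin K$, the answer makes $a$ algebraic over the new field, and $\delta$ drops.
\end{example}

\subsection{Infinitesimal caps}

An element of $\bR$ is \emph{finite} if its absolute value is bounded by an element of $K$. It is \emph{infinitesimal} if its absolute value is smaller than all positive elements of $K$. The finite elements modulo the infinitesimal ones form a real closed field $k\supset K$, and we denote the quotient map by $\st$. We use repeatedly that a finite subset of $k^N$ defined by a first-order formula with parameters in $K$ lies in $K^N$.

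A few initial probes make all coordinates of $P$ finite. Indeed, let $\ell$ be a linear form with $s=\vol(P\cap\{0\le\ell\le1\})>0$. The derivative of $t\mapsto\vol(P\cap\{\ell\le t\})$ is at least $s$ at some level in $[0,1]$. The pyramids over that slice lie in $P$, so
\begin{equation}\label{eq:box}
|\ell|\le 1+d\vol(P)/s\quad\text{on }P .
\end{equation}
For an anchored polytope we take $\ell=x_1+\dots+x_d$, which costs two probes. In the setting of Theorem~\ref{thm:three} we take the three coordinates, which costs seven. From now on we assume that a box over $K$ containing $P$ is known. We write $\st P\subset k^d$ for the convex hull of the points $\st v$, where $v$ runs over the vertices of $P$.

\begin{lemma}\label{lem:coarse}
If $\varphi_S\in K(U,T)$, then $\varphi_S=\sum_x c^x(U)\,(T-\ip Ux)^d$ with $c^x\in k(U)$. Here $x$ runs over those vertices of $\st P$ that have the form $\st v$ with $v\in S$.
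\end{lemma}
\begin{proof}
Let $v$ be a vertex. Cut $C_v$ along the coordinate hyperplanes, triangulate the pieces, and scale all generators to have $\ell_1$-norm $1$. In the resulting expression for $c(C_v)$ all coefficients are finite, and no denominator is sent to zero by $\st$. We may therefore apply $\st$ to the coefficients in the formula for $\varphi_S$. This fixes $\varphi_S$, because $\varphi_S$ is defined over $K$. It remains to show that $\st c(C_v)=0$ if $\st v$ is not a vertex of $\st P$.

Let $C^\circ\subset k^d$ be the image under $\st$ of the finite points of $C_v$. It is a convex cone. Each simplicial cone of our dissection lies in an orthant, so its image is generated by the images of its generators. These images cover $C^\circ$. The full-dimensional ones have disjoint interiors, since a lift of an interior point is an interior point. The others have determinant zero. Hence $\st c(C_v)=c(C^\circ)$. Finally, $C^\circ$ contains $\st P-\st v$. If $\st v$ is not a vertex of $\st P$, then $C^\circ$ contains a line, and $c(C^\circ)=0$.
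\end{proof}

The next lemma is the main step. It finds a vertex with at most two probes, without any lower bound on the distances between vertices.

\begin{lemma}\label{lem:edge}
Let $w\in K^d$ and $h\in K$ be such that the \emph{height} $\ip wx-h$ is nonnegative on $P$. Suppose that we know an infinitesimal $\varepsilon_0\ge0$ such that some point of $P$ has height at most $\varepsilon_0$. Suppose also that all points of $P$ of infinitesimal height are infinitesimally close to a point or line $\Lambda$ defined over $K$.

In a calm round, at most $1+\dim\Lambda$ probes yield a vertex $x\in\Lambda\cap K^d$ of $P$, its cone $C_x$, and a half-space $H$ that contains $x$ in its interior and no other vertex. If $P\cap\Lambda$ is an edge of height $0$ with a known endpoint $v$, we can make $x$ the other endpoint.
\end{lemma}
\begin{proof}
We describe a probe $H(u,t)$ by the affine function $\lambda(x)=t-\ip ux$, which is nonnegative on it. Fix an infinitesimal $\varepsilon>2\varepsilon_0$. Choose a generic probe $\lambda_1$ that differs from $\varepsilon-(\ip wx-h)$ by less than $\varepsilon/2$ on the bounding box. Its vertex set $S_1$ contains all vertices of minimal height, and only vertices of infinitesimal height. Moreover $\lambda_1\le2\varepsilon$ on $P$.

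By Lemma~\ref{lem:read} we read $\varphi_{S_1}$, which is nonzero. The polytope $\st P$ has at most $1+\dim\Lambda$ vertices on $\Lambda$. So by Lemma~\ref{lem:coarse} the formula has one or two nonzero terms.

If there is one term, it is of the form $c(U)(T-\ip Ux)^d$. Its two leading coefficients in $T$ show that $c$ and $x$ are defined over $K$. By Lemma~\ref{lem:cone} we have $S_1=\{x\}$, and Lemma~\ref{lem:residue} gives $C_x$. This case does not occur if $P\cap\Lambda$ is an edge of height $0$, since both endpoints then lie in $S_1$.

Otherwise
\[
\varphi_{S_1}=c^a(U)\,(T-\ip Ua)^d+c^b(U)\,(T-\ip Ub)^d
\]
with $a\ne b$ and $c^ac^b\neq0$. As $d\ge3$, any four distinct polynomials $(T-\alpha)^d$ are linearly independent. Hence $\varphi_{S_1}$ determines $\{a,b\}$, and so $a,b\in K^d$. If an endpoint $v$ is given, name the points so that $b\ne v$.

Let $g$ be an affine function over $K$ with $g(a)=-1$ and $g(b)=1$. Choose a generic probe $\lambda_2$ that differs from $\lambda_1+\sqrt\varepsilon\,g$ by less than $\varepsilon$ on the box. Its vertex set $S_2$ has three properties:
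\begin{itemize}
\item It contains only vertices of infinitesimal height.
\item It is nonempty. Some $y\in S_1$ has $\st y=b$, and then $\lambda_2(y)\ge\sqrt\varepsilon/2-\varepsilon>0$.
\item It contains no $y$ with $\st y=a$, because then $\lambda_2(y)\le3\varepsilon-\sqrt\varepsilon/2<0$.
\end{itemize}
By Lemmas~\ref{lem:read} and~\ref{lem:coarse}, the formula $\varphi_{S_2}$ has a single term, located at $b$. As before, $S_2=\{b\}$ and we obtain $C_b$.
\end{proof}

\section{Determining the polytope}\label{sec:determine}

We now assemble the strategies. We first walk along the edges from one certified vertex, then show how to find such a vertex in dimension three, and finally return to the real numbers. Whenever a reading does not have the form that a step requires, the round \emph{fails} and we begin a new one.

\subsection{Walking along the edges}

\begin{prop}\label{prop:walk}
Let $P$ be a $d$-polytope over $\bR$ with $n$ vertices. Suppose that we know a bounding box and one certified vertex, and that $\delta\le D$. Then $P$ is determined by at most $n+(2d+7)(n-1)+6D$ further probes.
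\end{prop}
\begin{proof}
We keep a set $W$ of certified vertices and put $Q=\conv W\subset P$. A vertex $v\in W$ is \emph{marked} once we know that $C_v=\cone(Q-v)$. This equality persists as $Q$ grows. If all of $W$ is marked, then $P\subset\bigcap_{v\in W}(v+\cone(Q-v))=Q$, and we stop. Otherwise we choose an unmarked $v\in W$ and play the following round.

\begin{enumerate}
\item If $\dim Q=d$, probe a half-space $H$ that contains $v$ in its interior and no other vertex of $Q$. The answer equals $\vol(Q\cap H)$ if and only if $C_v=\cone(Q-v)$. In that case mark $v$ and end the round. If the answer is different, or if $\dim Q<d$, then $C_v\neq\cone(Q-v)$.

\item Apply Lemma~\ref{lem:edge} with $\Lambda=\{v\}$ to find $C_v$. For $w$ take the sum of the inner facet normals of the certified cone of $v$, with $h=\ip wv$ and $\varepsilon_0=0$.

\item Choose an edge of $C_v$ that is not contained in $\cone(Q-v)$. Let $w\in K^d$ be nonnegative on $C_v$ and vanish exactly on this edge. Apply Lemma~\ref{lem:edge}, with $\Lambda$ the line through $v$ in the direction of the edge, to find the other endpoint. We obtain a point $x\notin W$, a pointed $d$-dimensional cone $C$, and a half-space $H_0$ with $x$ in its interior such that $(x+C)\cap H_0$ is bounded.

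\item Make $d$ \emph{checks} $H_1,\dots,H_d$. Each $H_i$ is generic over the field current at that moment, contains $x$ in its interior, and satisfies $(x+C)\cap H_i\subset(x+C)\cap H_{i-1}$. The round fails at the first answer different from $\vol((x+C)\cap H_i)$.

\item Run a certificate for $x$, with all $u_i$ positive on $C\setminus\{0\}$ and with $H_d$ as the largest half-space. If it passes, add $x$ to $W$. Otherwise the round fails.
\end{enumerate}

Marks and certified vertices are always correct, whether or not the round is calm. Call $H_i$ \emph{good} if $P\cap H_i=(x+C)\cap H_i$. If $H_i$ is good, then $x$ is a vertex with cone $C$, all later $H_j$ are good, and the remaining checks and the certificate pass. In a calm round $H_0$ is good. So a calm round never fails.

Next, view a single check $H_i$ as a round of its own. If it is calm and passes, then by Lemma~\ref{lem:read} its chamber formula is $c(C)(T-\ip Ux)^d/d!$. By Lemmas~\ref{lem:cone} and~\ref{lem:residue}, $H_i$ is then good. Consequently, in a round that fails, every check that passed has lowered $\delta$.

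We can now count. Steps 1 to 3 use at most four probes.
\begin{itemize}
\item A round that fails before step 4 costs at most $4$ probes and lowers $\delta$.
\item A round that fails at the $i$th check costs at most $4+i$ probes and lowers $\delta$ by at least $\max(1,i-1)$.
\item A round that fails in step 5 costs at most $2d+7$ probes and lowers $\delta$ by at least $d$.
\end{itemize}
So the failed rounds cost at most $6D$ probes in total. At most $n$ rounds mark a vertex, with one probe each. At most $n-1$ rounds add a vertex, with at most $2d+7$ probes each.
\end{proof}

\subsection{The first vertex in dimension three}

Let $d=3$, and consider a plane that cuts $P$ and contains no vertex. Each facet that it crosses has exactly two crossing edges. We call such a facet \emph{visible} if these two edges are not parallel. Going around the slice, the direction of the crossing edges changes precisely at the visible facets. So either there are at least two visible facets, or all crossing edges are parallel, as in the last formula of Example~\ref{ex:cube}.

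\begin{lemma}\label{lem:visible}
The formula $\varphi_S$ determines the planes of the visible facets. If $\varphi_S$ is defined over $K$, then so are these planes.
\end{lemma}
\begin{proof}
Fix a unit vector $f$ and let $\pi$ be the projection along $f$. The crossing edges parallel to $f$ project to a set $Y$ of vertices of the polygon $\pi P$. By Lemma~\ref{lem:residue}, the restriction of $\ip Uf\varphi_S$ to $f^\perp$ is
\[
\pm\frac16\sum_{y\in Y}c\bigl(\cone(\pi P-y)\bigr)\,\bigl(T-\ip Uy\bigr)^3 ,
\]
because an edge with both endpoints in $S$ contributes twice, with opposite signs.

Repeat this operation with a unit vector $g\in f^\perp$, and evaluate at a unit vector $\nu$ orthogonal to $f$ and $g$. We obtain one term $\pm(T-h)^3/6$ for each edge of $\pi P$ that is parallel to $g$ and has exactly one endpoint in $Y$. Here $\ip\nu x=h$ on that edge. These edges are the images of the visible facets that are orthogonal to $\nu$ and have a crossing edge parallel to $f$.

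There are at most two terms, with different values of $h$, so the values of $h$ can be recovered from the sum. Letting $f$ and $g$ vary, we obtain all visible planes. They form a finite set defined by a first-order condition on the coefficients of $\varphi_S$.
\end{proof}

\begin{prop}\label{prop:first}
Let $P$ be a $3$-polytope over $\bR$ with the origin in its interior, with known volume and bounding box. There is a round of at most $13$ probes that certifies a vertex whenever it is calm.
\end{prop}
\begin{proof}
We describe the round, and assume that it is calm when we draw conclusions.

We first find a visible facet. Choose $u\in[1,2]^3$ with coordinates independent over $K$, and probe $H(u,0)$. The answer lies strictly between $0$ and $\vol P$. The box bounds the derivative $A(t)=\partial_tV(u,t)$. So we can choose a generic probe $H(u,t)$, with $t>0$ small, whose plane still cuts $P$. We read its formula.

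Suppose that no facet is visible. Then the crossing edges are parallel, so $\varphi_S(u,T)=a(T-t^*)$ with $a>0$ and $t^*<t$. The function $\sqrt A$ is concave on its support and constant near $t$, so $A\le a$ everywhere. Therefore $V(u,t^*)\ge0$, with equality only if $A=a$ on all of $(t^*,t)$. In that case $P$ would have a facet orthogonal to $u$, which contradicts Lemma~\ref{lem:read}. Hence $V(u,t^*)>0$, and we probe this value. Now choose a generic probe $H(u,t')$ with
\[
t^*-V(u,t^*)/a<t'<t^* .
\]
Its plane cuts $P$. If its crossing edges were parallel, $A$ would be constant near $t'$, and by concavity equal to $a$ on $[t',t]$. This would give $V(u,t')=a(t'-t^*)<0$. So this plane has a visible facet, and we read its formula.

In either case, after at most four probes we have a generic probe $\lambda$ with a visible facet $\Phi$. By Lemma~\ref{lem:visible} we know the plane $\ip wx=h$ of $\Phi$, and it is defined over $K$. Using the origin, we orient it so that $\ip wx\ge h$ on $P$. Let $M\in K$ bound $|\lambda|$ on the box.

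Next we find a second facet close to $\Phi$. Let $\eta>0$ be infinitesimal and transcendental over the current field. Probe
\[
\lambda'(x)=h-\ip wx+\eta\,\lambda(x).
\]
This probe is generic. On $\Phi$ it has the same sign as $\lambda$, so $\Phi$ is again visible. Hence there is a second visible facet $\Phi'$. We read its inequality $\ip{w'}x\ge h'$, which is defined over $K$.

The facet $\Phi'$ contains a point $p$ with $\lambda'(p)=0$, so that $0\le\ip wp-h\le M\eta$. Distinct parallel planes over $K$ are not infinitesimally close. So the planes of $\Phi$ and $\Phi'$ meet in a line $\Lambda$, which is defined over $K$.

Now apply Lemma~\ref{lem:edge} to $w+w'$ and $h+h'$, with $\varepsilon_0=M\eta$. Its hypotheses hold: $p$ has height at most $\varepsilon_0$, and a point of $P$ of infinitesimal height is infinitesimally close to both planes. Two probes give a vertex with its cone and a cap containing no other vertex. Six more probes certify it.
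\end{proof}

\subsection{Back to the real numbers}\label{sec:real}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:three} and~\ref{thm:all}]
We first bound the number of probes needed within $\mathcal P_m$ over $\bR$, for $m\ge4$.

For anchored polytopes, the origin is already a certified vertex, with the orthant as its cone. Two probes give a box by \eqref{eq:box}. Proposition~\ref{prop:walk} with $D=dm$ then gives a total of at most $(8d+8)m\le11dm$ probes.

In dimension three, seven probes give the volume and a box. We repeat the round of Proposition~\ref{prop:first} until it certifies a vertex. Each failure lowers $\delta$, so this takes at most $13(3m+1)$ probes. Proposition~\ref{prop:walk} with $D=3m$ adds at most $32m-13$. The total is at most $73m$.

By Lemma~\ref{lem:transfer}, the same bounds hold over $\R$. We run the real strategies for $m=4,8,16,\dots$. Each run leaves at most one candidate $Q\in\mathcal P_m$. If there is one, we test it. We run a certificate for every vertex of $Q$, chosen so that $Q$ itself would pass, and we measure the total volume with two probes. The test costs at most $(d+3)m+2$ probes. A convex body that passes the certificates contains $Q$ by Lemma~\ref{lem:cert}. If it also has the volume of $Q$, it equals $Q$.

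The test passes at the latest for the first $m\ge n$, and the values of $m$ up to that point sum to less than $4n$. A run together with its test costs at most $14dm$ probes in the anchored case, and at most $80m$ in dimension three. This gives the bounds $56dn$ and $320n$.
\end{proof}

\section{Lower bounds and further questions}\label{sec:lower}

The lower bounds come from counting dimensions, as in the planar case.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:three} and~\ref{thm:all}]
Fix a $3$-polytope with $n$ vertices and the origin in its interior. Small perturbations of its vertices form a semialgebraic family $X_0$ of distinct such polytopes, of dimension $3n$. In the anchored case, fix a polytope with one vertex at the origin and $n-1$ vertices in the open orthant, and perturb the latter. Then $\dim X_0=d(n-1)$.

Let $X_j\subset X_0$ be the set of polytopes consistent with the first $j$ answers. The next probe defines a semialgebraic function $X_j\to\R$, and some nonempty fiber has dimension at least $\dim X_j-1$. We give the corresponding answer. After fewer than $\dim X_0$ probes, infinitely many polytopes remain, and none of them has been determined.
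\end{proof}

\begin{remark}
Convexity cannot simply be dropped. Consider the unit cube with a tetrahedral cavity of diameter less than $2^{-q-1}$ in an unknown position. If the cavity is known to lie in a certain subcube, every plane misses the interior of one of the eight half-size cubes inside it. We may answer as if the cavity were there. After $q$ probes its position is still free. So no bound in terms of the number of vertices exists for polyhedra with cavities.
\end{remark}

Dimension three was used only to find the first vertex. In higher dimensions, a hyperplane may cross facets none of which is revealed by its formula, even though the crossing edges are not all parallel. Products of triangles give examples. We expect that this obstacle can be overcome, and that the volumes of the slices are as informative as those of the caps.

\begin{conjs}
Let $d$ be fixed, and consider $d$-polytopes with $n$ vertices and a known interior point.
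\begin{enumerate}
\item[(i)] They are determined by $O(n)$ half-space probes, also for $d\ge4$.
\item[(ii)] They are determined by $O(n)$ probes that return the volume of a hyperplane section.
\end{enumerate}
\end{conjs}

\end{document}
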